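# The associated flows of nonsingular Poisson suspensions and Bernoulli actions of amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be an infinite countable amenable group. We show that a flow is associated with an ergodic nonsingular Poisson suspension of a totally dissipative free $\Gamma$-action if and only if it is a Poisson flow in the sense of Berendschot and Vaes. The same description holds for ergodic nonsingular Bernoulli $\Gamma$-actions precisely when $\Gamma$ is not locally finite. In both classes, conservativeness alone implies sharp weak mixing. We also construct an infinitely divisible flow that is not a Poisson flow.

## 0. Introduction

In what follows, $\Gamma$ is an infinite countable amenable group. Danilenko and Kosloff [DaKo, Theorem 0.1] showed that each of the types $II_\infty$ and $III_\lambda$, $0\le\lambda\le1$, is realized by a sharply weak mixing Poisson suspension of a totally dissipative free $\Gamma$-action. The type does not determine the orbit equivalence class. In type $III$ the complete invariant is the associated flow [Kr], [CoFeWe], and every properly ergodic flow corresponds to its own class of type $III_0$. The complete form of the problem is therefore to decide which flows occur. We solve this problem.

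Following [BeVa2], we call a flow a *Poisson flow* if it is the tail boundary flow of a random walk on $\mathbb R$ with independent compound Poisson steps (see §1).

**Theorem 0.1.**

1. *Every conservative nonsingular Poisson suspension of a totally dissipative free $\Gamma$-action is sharply weak mixing.*
2. *A flow is the associated flow of an ergodic nonsingular Poisson suspension of a totally dissipative free $\Gamma$-action if and only if it is a Poisson flow.*

The realization of Poisson flows is due to Berendschot and Vaes [BeVa2, Theorem B and Proposition D], who extended [DaKo] and [Da2]. We include a short proof of it in the form stated here. The new assertions are (1) and the "only if" part of (2).

These suspensions are very special nonsingular Bernoulli actions. Nevertheless, they usually account for all Bernoulli flows. In the next theorem the base space and the marginals are arbitrary.

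**Theorem 0.2.**

1. *Every conservative nonsingular Bernoulli $\Gamma$-action is sharply weak mixing.*
2. *If $\Gamma$ is not locally finite, then the associated flows of the ergodic nonsingular Bernoulli $\Gamma$-actions are exactly the Poisson flows.*

Part (2) is new already for $\Gamma=\mathbb Z$. For that group, [BeVa2, Theorem A] gives weak mixing and shows that the flow is infinitely divisible. For other amenable groups, ergodicity or weak mixing was known under further assumptions, such as bounds on the densities of the marginals [Ko], [Da1], [BeVa1], or an abelian group with a two-point base [BjKoVa].

Our third result shows that neither the hypothesis on the group nor the hypothesis on the base can be dropped. It also shows that the Poisson property is strictly stronger than infinite divisibility.

**Theorem 0.3.**

1. *If $\Gamma$ is locally finite, it has a sharply weak mixing nonsingular Bernoulli action whose associated flow is not a Poisson flow.*
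2. *Every $\Gamma$ has a free conservative action with an ergodic nonsingular Poisson suspension whose associated flow is not a Poisson flow.*
3. *There is an infinitely divisible tail boundary flow that is not a Poisson flow.*

The introduction of [BeVa2] raises two possibilities: that all infinitely divisible ergodic flows are Poisson, and that all infinitely divisible injective factors are $\mathrm{ITPFI}_2$. Part (3) refutes both, because the flow of weights of an $\mathrm{ITPFI}_2$ factor is Poisson [BeVa2]. We do not determine the larger classes of flows that arise in (1) and (2).

Tail boundary flows are the flows of weights of ITPFI factors [CoWo]. Hence Theorems 0.1 and 0.2 have the following consequence.

**Corollary 0.4.** *If $\Gamma$ is not locally finite, then every ergodic nonsingular Bernoulli $\Gamma$-action of type $III$ is orbit equivalent to a Poisson suspension of a totally dissipative $\mathbb Z$-action, and its crossed product is an ITPFI factor.*

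The proofs run as follows. Nonsingularity controls the marginals only under left translations. In §2 we prove a Poincaré inequality with an absolute constant, which gives control under right translations as well and replaces all boundedness assumptions. It also produces *reservoirs*: large sets of sites with almost equal marginals. In §3 we identify the associated flow with that of the finite rearrangements of particles. This reduction follows the approach of [Ko], [Da1], [BjKoVa] and [BeVa1]. In §4 we hide particles in reservoirs, obtain a random walk, and prove Theorems 0.1 and 0.2(1). Sections 5 and 6 contain the proofs of Theorems 0.2(2) and 0.3.

## 1. Preliminaries and general setting

### Conservativeness and the associated flow

For a nonsingular transformation $\tau$ of a probability space $(\Omega,P)$, put $D_\tau:=dP\circ\tau/dP$. A $\Gamma$-action is *conservative* if $\sum_gD_g=\infty$ a.e. Equivalently, almost every point of any measurable set returns to that set under infinitely many $g$. An ergodic action is *sharply weak mixing* if its product with any ergodic conservative nonsingular action is ergodic whenever the product is conservative.

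The *Maharam extension* of $\tau$ is
$$\widetilde\tau(\omega,t):=(\tau\omega,\ t-\log D_\tau(\omega)).$$
It depends continuously on $\tau$ in the weak topology. The Maharam extension of a conservative action is conservative (see [Aa], [Sc]). The *associated flow* is the action, by translation in $t$, on the algebra of invariant functions of the Maharam extension.

An ergodic action that is not conservative has a conull orbit. Its flow is the translation flow on $\mathbb R$.

### Tail boundary flows

Let $w_1,w_2,\dots$ be independent real random variables with laws $\sigma_1,\sigma_2,\dots$. Consider the bounded functions of $(t,w_1,w_2,\dots)$ which, for every $n$, depend only on $t+w_1+\dots+w_n$ and $(w_i)_{i>n}$. Translation in $t$ on this algebra is the *tail boundary flow* of $(\sigma_n)$. It is ergodic.

By martingale convergence, the predual of this algebra is the inductive limit of copies of $L^1(\mathbb R)$ under convolution with the $\sigma_n$ [CoWo]. The flow does not change if we group consecutive steps, add constants to the steps, or delete finitely many of them.

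**Fact 1.1** (cf. [BeVa2, §3.1]). *If the pairs $(w_n,w_n')$ are independent and $\sum_n(w_n-w'_n)$ converges a.s., then the two tail boundary flows are isomorphic.*

Indeed, both algebras can be defined using the future of the pairs, and shifting $t$ by the sum of the series carries one onto the other.

The *compound Poisson law* with finite Lévy measure $\ell$ is $e^{-\ell(\mathbb R)}\sum_k\ell^{*k}/k!$. A Poisson flow is thus given by a sequence $(\ell_n)$. All transitive flows are Poisson: the choices $\ell_n=0$, $\delta_p$ and $\delta_1+\delta_{\sqrt2}$ give $\mathbb R$, $\mathbb R/p\mathbb Z$ and a point. An ergodic flow with a nonzero period is transitive.

We detect periods by a variant of the usual essential value argument (cf. [Or], [BeVa1]).

**Lemma 1.2.** *Let $(\Omega,P)$ be a product of probability spaces over a countable set $I$. Let $I_n\subset I$ be finite sets that eventually avoid every finite set. Let $\pi_n$ be finite measures on triples $(a,a',c)$, where $a,a'$ are configurations on $I_n$ and $c\in\mathbb R$. Suppose that:*

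- *the marginals of $a$ and $a'$ have densities bounded in $L^2$, uniformly in $n$;*
- *$\pi_n(\varepsilon\le|c|\le K)\not\to0$ for some $0<\varepsilon<K$.*

*Then some $s\neq0$ is a period in $t$ of every $F\in L^\infty(\Omega\times\mathbb R)$ which satisfies, for all $n$,*
$$F(a',b,t)=F(a,b,t+c)$$
*for $\pi_n$-a.e. $(a,a',c)$, a.e. configuration $b$ off $I_n$ and a.e. $t$.*

*Proof.* Restrict $\pi_n$ to $\{\varepsilon\le|c|\le K\}$. Along a subsequence, the marginals of $c$ converge weakly to a nonzero measure $\pi$. Take $s$ in its support.

After convolution in $t$, we may assume that $F$ is Lipschitz in $t$. Fix $t$, and let $F_0$ be the conditional expectation of $F$ on a large finite set of coordinates. Then $\sup_{|t'-t|\le K}|F-F_0|(\cdot,t')$ is as small in $L^2$ as we wish. For large $n$, $F_0$ does not depend on the coordinates in $I_n$. So, by Cauchy–Schwarz,
$$\int\mathbb E|F_0(\cdot,t+c)-F_0(\cdot,t)|\,d\pi_n$$
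is small, uniformly in large $n$. Hence $\int\mathbb E|F(\cdot,t+c)-F(\cdot,t)|\,d\pi(c)=0$. The integrand is continuous, so it vanishes at $s$. ∎

### Two particle models

Let $(\mathbb L,m)$ be a standard $\sigma$-finite space of *labels*. The elements of $\Gamma$ will be called *sites*. Given measurable functions $f_\gamma:\mathbb L\to(0,\infty)$, $\gamma\in\Gamma$, put
$$\mu_\gamma:=f_\gamma m,\qquad \xi_\gamma:=\sqrt{f_\gamma},\qquad u_\gamma:=\log f_\gamma,\qquad Q(g):=\sum_{\gamma\in\Gamma}\|\xi_{g\gamma}-\xi_\gamma\|^2_{L^2(m)}.$$

Let $(\Omega,P)$ be the space of families $\omega=(\omega_\gamma)_{\gamma\in\Gamma}$ of independent random counting measures on $\mathbb L$, of one of two kinds.

- **(B)** Each $\mu_\gamma$ is a probability, and $\omega_\gamma$ is a single particle whose label has law $\mu_\gamma$.
- **(P)** The measure $m$ is non-atomic, and $\omega_\gamma$ is a Poisson process of intensity $\mu_\gamma$.

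We also regard $\omega$ as a configuration in $X:=\mathbb L\times\Gamma$. The group acts by $(g\omega)_{g\gamma}=\omega_\gamma$. Model (B) is the general Bernoulli action. Model (P) is the Poisson suspension of the general totally dissipative free action, with $\mathbb L$ a fundamental domain.

By the criteria of Kakutani and of [Ta], the action is nonsingular if and only if $Q(g)<\infty$ for all $g$. We always assume this. In [DaKo] the base transformations are required to lie in $\mathrm{Aut}_1$, that is, to satisfy $d\mu\circ T/d\mu-1\in L^1(\mu)$. This is stronger, and all our examples of suspensions satisfy it.

The measure $P\circ g$ is the model with $\mu_{g\gamma}$ at the site $\gamma$. The product formula for Hellinger integrals gives
$$\int\sqrt{D_g}\,dP\le e^{-Q(g)/2}.\tag{1-1}$$
The same formula shows that two models are close in total variation when $\sum_\gamma\|\xi_\gamma-\xi'_\gamma\|^2$ is small.

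The function $\sqrt Q$ is symmetric and subadditive. Put
$$A_n:=\{g\in\Gamma: Q(g)\le n\}.$$
Then $A_nk\subset A_{4n}$ whenever $n\ge Q(k)$.

## 2. A Poincaré inequality and reservoirs

The theorem of Cheeger and Gromov [ChGr] gives the following (see [AvKo, §1] for this formulation).

**Fact 2.1.** *Suppose that $\varphi:\Gamma\to\mathbb R$ satisfies $\varphi(g\,\cdot)-\varphi\in\ell^2(\Gamma)$ for all $g$. Then there are finitely supported $\varphi_n$ such that $\varphi_n(g\,\cdot)-\varphi_n\to\varphi(g\,\cdot)-\varphi$ in $\ell^2(\Gamma)$ for every $g$.*

The next proof uses the trace computation behind Foster's theorem on average effective resistances.

**Lemma 2.2.** *Let $A\subset\Gamma$ be finite, nonempty and symmetric, and let $\xi_A$ be the mean of the $\xi_a$, $a\in A$. Then*
$$\sum_{a\in A}\|\xi_a-\xi_A\|^2\le\frac4{\#A}\sum_{a\in A}Q(a).$$

*Proof.* For a scalar function $\varphi$ on $\Gamma$, put
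$$M\varphi(\gamma):=\frac1{\#A}\sum_{a\in A}\varphi(a\gamma),\qquad \mathcal E:=\frac1{\#A}\sum_{a\in A}\|\varphi(a\,\cdot)-\varphi\|_2^2.$$
It suffices to show that $\sum_{a\in A}|\varphi(a)-M\varphi(e)|^2\le4\mathcal E$, and then to integrate over the labels. By Fact 2.1 we may assume that $\varphi\in\ell^2(\Gamma)$.

The operator $M$ is a self-adjoint contraction, and $\mathcal E=2\langle(I-M)\varphi,\varphi\rangle$. Therefore
$$\sum_{a\in A}|\varphi(a)-M\varphi(a)|^2\le\|(I-M)\varphi\|_2^2\le\mathcal E.$$

For $\varepsilon>0$ let $B:=M(I-M+\varepsilon)^{-1}M$. By Cauchy–Schwarz,
$$|M\varphi(a)-M\varphi(e)|^2\le\langle(I-M+\varepsilon)\varphi,\varphi\rangle\,\langle B(\delta_a-\delta_e),\delta_a-\delta_e\rangle.$$
Since $B$ commutes with right translations and $M\delta_e=1_A/\#A$,
$$\sum_{a\in A}\langle B(\delta_a-\delta_e),\delta_a-\delta_e\rangle=2\,\#A\,\langle B(I-M)\delta_e,\delta_e\rangle\le2\,\#A\,\|M\delta_e\|_2^2=2.$$
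Letting $\varepsilon\to0$ gives $\sum_{a\in A}|M\varphi(a)-M\varphi(e)|^2\le\mathcal E$. The triangle inequality finishes the proof. ∎

Consequently there are functions $\zeta_n\ge0$, of norm one in case (B), such that
$$\sum_{\gamma\in A_n}\|\xi_\gamma-\zeta_n\|^2\le16n.\tag{2-1}$$
If $A_n$ is finite, take $\xi_{A_n}$, normalized in case (B). Normalizing at most doubles the distance to a unit vector. If $A_n$ is infinite, the means over finite symmetric sets increasing to $A_n$ form a Cauchy sequence by the lemma, and we take their limit.

Call a nonnegative family $(\beta_g)_{g\in\Gamma}$ *tempered* if $\sum_{g\in A_n}\beta_g$ is bounded by a polynomial in $n$. Right translates of tempered families are tempered. By (2-1), for every $s\in\Gamma$,
$$\big(\|\xi_{gs}-\xi_g\|^2\big)_{g\in\Gamma}\ \text{ is tempered.}\tag{2-2}$$

**Lemma 2.3.** *Let $k\ne k'$ be sites and let $B_g,B'_g\subset\mathbb L$ be such that $(\mu_{gk}(B_g))_g$ and $(\mu_{gk'}(B_g'))_g$ are tempered. Let $D'_g$ be the Radon–Nikodym derivatives of any nonsingular $\Gamma$-action on a probability space $(Y,\eta)$. Then, for a.e. $(\omega,y)$,*
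$$\sum_gD_g(\omega)D'_g(y)\,1_{\{\omega_k(B_g)>0,\ \omega_{k'}(B'_g)>0\}}<\infty.$$

*Proof.* Write $\beta_g,\beta'_g$ for the two families and put $G:=\{g:\beta_g>e^{-Q(g)/4}\}$. Then
$$\sum_{g\in G}e^{-Q(g)/2}\le\sum_g\beta_ge^{-Q(g)/4}<\infty.$$
By (1-1), $\sum_{g\in G}\sqrt{D_gD'_g}<\infty$ a.e., and so $\sum_{g\in G}D_gD_g'<\infty$ a.e. For $g\notin G$, the integral of the $g$-th term is at most $\beta_g\beta'_g\le e^{-Q(g)/4}\beta_g'$, which is summable. ∎

**Lemma 2.4.** *Suppose that the action is conservative. Let $(\gamma_i)$ and $(\gamma'_i)$ be injective sequences in $\Gamma$ with $Q(\gamma_i)+Q(\gamma_i')=O(i^2)$. Then*
$$\liminf_{i,i'\to\infty}\|\xi_{\gamma_i}-\xi_{\gamma'_{i'}}\|=0.$$

*Proof.* By (1-1) and conservativeness, $\sum_ge^{-Q(g)/2}=\infty$. So, for arbitrarily large $n$, the set $A_n$ contains a finite symmetric set with at least $n^6$ elements. Add to it the elements $\gamma_i,\gamma_i'$ with $i\le n^2$ and their inverses, and call the result $A$.

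The mean of $Q$ over $A$ is $O(n)$. By Lemma 2.2, there are $i,i'\in[n,n^2]$ such that $\xi_{\gamma_i}$ and $\xi_{\gamma'_{i'}}$ both lie within $O(n^{-1/2})$ of $\xi_A$. ∎

**Definition 2.5.** A *system of reservoirs* consists of finite sets $R_n\subset\Gamma$ and positive functions $\nu_n$ on $\mathbb L$, indexed by an infinite subset of $\mathbb N$. In case (B) the $\nu_n$ are probability densities. With
$$C_n:=\{x\in\mathbb L:\ \#R_n\,\nu_n(x)\ge n^4f_e(x)\},$$
we require:

- **(R1)** The sets $R_n$ eventually avoid every finite set, $\#R_n\ge n^5$, and $\sum_{r\in R_n}\|\xi_r-\sqrt{\nu_n}\|^2\to0$.
- **(R2)** Almost every pair of labels lies in $C_n\times C_n$ for infinitely many $n$.

For example, if $\nu>0$ and $\sum_{r\in R}\|\xi_r-\sqrt\nu\|^2<\infty$ for an infinite set $R$, then there is a system with $\nu_n=\nu$ and $R_n\subset R$.

**Proposition 2.6.** *If the action is conservative, a system of reservoirs exists.*

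*Proof.* With the convention $\infty\cdot0=0$, put
$$C_n':=\{\#A_n\min(\zeta_n^2/f_e,1)\ge n^7\}.$$
We first prove (R2) for these sets.

Fix $L\subset\mathbb L$ with $\mu_e(L)<\infty$. The sum $\sum_{\gamma\in A_n}\mu_\gamma(L\setminus C'_n)$ is polynomially bounded in $n$. Indeed, if $\#A_n<n^7$, each term is at most $2\mu_e(L)+2n$. Otherwise (2-1) bounds the sum by $32n+2n^7\mu_e(L)$.

Suppose that a set $B\subset L\times L$ of positive measure misses $C_n'\times C_n'$ for all $n\ge n_0$. Fix $s\neq e$. The event $E$ that the sites $e$ and $s$ carry particles with labels $(x,x')\in B$ has positive probability. By conservativeness there is $h$ such that $P(E\cap hE)>0$ and $H:=\{e,s,h,hs\}$ has four elements. Put
$$n(g):=n_0+\lceil2Q(g)+2\max\nolimits_HQ\rceil,\qquad B_g:=L\setminus C'_{n(g)}.$$
Since $gH\subset A_{n(g)}$, the family $(\mu_{gk}(B_g))_g$ is tempered for each $k\in H$. On $E\cap hE$, for every $g$, two different sites of $H$ carry labels from $B_g$. Lemma 2.3 gives $\sum_gD_g<\infty$ on $E\cap hE$, a contradiction.

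If some $A_n$ is infinite, then $\zeta_n$ is eventually a fixed function $\zeta$, and $C_n'=\{\zeta>0\}$. So $\zeta>0$ a.e., and the example above applies.

Otherwise, use the infinitely many $n\ge2$ with $\#A_n\ge n^7$, and put $\nu_n:=\zeta_n^2$. Remove from $A_n$ the first $n$ elements of a fixed enumeration of $\Gamma$. Let $R_n$ consist of the $\lceil\#A_n/n^2\rceil$ remaining sites $r$ for which $\|\xi_r-\zeta_n\|$ is smallest. By (2-1), the sum in (R1) is $O(1/n)$. Also $C_n\supset C_n'$. ∎

## 3. Reduction to finite rearrangements

Let $k\ne k'$ be sites and let $\mu_e(L)<\infty$. In case (B) we always take $L=\mathbb L$. The *swap* $\theta=\theta_{k,k',L}$ exchanges the restrictions of $\omega_k$ and $\omega_{k'}$ to $L$. It moves finitely many particles, and $\log D_\theta$ is the resulting change in the sum of $u_\gamma(x)$ over these particles $(x,\gamma)$.

Let $\mathcal A\subset L^\infty(\Omega\times\mathbb R)$ be the algebra of functions invariant under the Maharam extensions of all swaps.

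**Proposition 3.1.** *Let $\Gamma$ act nonsingularly on a probability space $(Y,\eta)$, and suppose that the diagonal action on $\Omega\times Y$ is conservative. Then every bounded invariant function of its Maharam extension is invariant under the Maharam extension of $\theta\times\mathrm{id}$, for every swap $\theta$.*

*Proof.* *Step 1: averaging.* Give $Z:=\Omega\times Y\times\mathbb R$ the probability $P\otimes\eta\otimes\frac12e^{-|t|}dt$. Let $w_g$ be the Radon–Nikodym derivatives of the Maharam extension for this measure. Then
$$w_g\le e^{|t|}D_gD'_g,\qquad \sum_gw_g=\infty\quad\text{a.e.}$$

Take a free probability preserving $\Gamma$-action on a space $V$. By [OrWe], its orbit relation is an increasing union of finite relations $\mathcal R_n$. Put $W_n(v):=\{g:(v,gv)\in\mathcal R_n\}$. Let $p_n(\cdot\,|\,z,v)$ be the probability on $W_n(v)$ proportional to $w_g(z)$, and set
$$E_nF(z,v):=\sum_gp_n(g\,|\,z,v)F(gz).$$
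This is the conditional expectation for a finite equivalence relation on $Z\times V$. Hence it is a contraction in $L^1$. Since $W_n(v)\uparrow\Gamma$,
$$p_n(G\,|\,z,v)\to0\quad\text{whenever}\quad\sum_{g\in G}w_g(z)<\infty.\tag{3-1}$$

*Step 2: bad sites.* Fix $s\in\Gamma$ and $\varepsilon>0$, and put $B(\gamma):=\{|u_{\gamma s}-u_\gamma|>\varepsilon\}$. Then
$$\mu_\gamma(B(\gamma))\le(1-e^{-\varepsilon/2})^{-2}\|\xi_{\gamma s}-\xi_\gamma\|^2,$$
which is tempered by (2-2). Call a site $h$ *bad for $g$* if $\omega_h(B(gh))>0$. Let $b_n^h(z,v)$ be the $p_n$-probability of the set of such $g$. We claim that $b_n^h\to0$ in measure.

By Lemma 2.3 and (3-1), the $p_n$-probability that two given distinct sites are both bad tends to zero a.e. So, for every finite $H\subset\Gamma$,
$$\limsup_n\sum_{h\in H}b_n^h\le1\quad\text{a.e.}$$
Moreover, $b_n^h(z,v)=b_n^e(h^{-1}z,h^{-1}v)$ as soon as $h^{-1}\in W_n(v)$.

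Every weak\* limit point $b$ of $(b_n^e)$ therefore satisfies $\sum_hb\circ h^{-1}\le1$. The action on $Z\times V$ is conservative, so $b=0$. As $b_n^e\geq0$, the claim follows.

*Step 3: comparison of two orbits.* Let $\theta=\theta_{k,k',L}$. Then $g\theta g^{-1}=\theta_{gk,gk',L}$, and
$$\Delta_g(\omega):=\log D_{g\theta g^{-1}}(g\omega)=\int_L(u_{gk'}-u_{gk})\,d(\omega_k-\omega_{k'}).$$
By Step 2, for every $\varepsilon>0$,
$$p_n(|\Delta_g|>\varepsilon\,|\,z,v)\to0\quad\text{in measure}.$$
The same holds for $p_n(\cdot\,|\,\widetilde\theta z,v)$, since $\Delta_g(\theta\omega)=-\Delta_g(\omega)$.

The points $gz$ and $g\widetilde\theta z$ differ only at the sites $gk,gk'$ and, by $\Delta_g$, in the real coordinate. By the cocycle identity, $w_g(\widetilde\theta z)/w_g(z)$ lies within a factor $e^{2|\Delta_g|}$ of a number independent of $g$. Hence
$$\|p_n(\cdot\,|\,z,v)-p_n(\cdot\,|\,\widetilde\theta z,v)\|_1\to0\quad\text{in measure}.$$

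Let $F_0$ be bounded, Lipschitz in $t$, and depend on only finitely many sites of $\omega$. Using (3-1) for finite sets, we obtain
$$E_nF_0(z,v)-E_nF_0(\widetilde\theta z,v)\to0\quad\text{in measure}.$$
If $F$ is invariant, then $\|F-E_nF_0\|_1\le\|F-F_0\|_1$ for all $n$. Such $F_0$ are dense in $L^1$ and $\widetilde\theta$ is nonsingular. Therefore $F\circ\widetilde\theta=F$. ∎

**Proposition 3.2.** *If the action on $\Omega$ is conservative, its associated flow is the translation flow on $\mathcal A$.*

*Proof.* In view of Proposition 3.1, it suffices to show that each $g\in\Gamma$ is a weak limit of products of swaps.

We construct finitely supported permutations $\pi_n$ of $\Gamma$. If $g$ has finite order, let $\pi_n$ act as $g$ on the first $n$ cosets $\langle g\rangle h$.

If $g$ has infinite order, use on each of these cosets a cycle on a long interval $\{g^lh:-i'\le l<i\}$. The cycle agrees with $g$, except that $g^{i-1}h$ is sent to $g^{-i'}h$. By Lemma 2.4, we can take $i,i'\ge n$ so that the sum of the $n$ errors $\|\xi_{g^ih}-\xi_{g^{-i'}h}\|^2$ is less than $1/n$.

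In both cases $\pi_n\to g$ pointwise. Since $Q(g)<\infty$,
$$\sum_\gamma\|\xi_{\pi_n\gamma}-\xi_{g\gamma}\|^2\to0.$$
Let $\tau_n$ apply $\pi_n$ to the particles with labels in $L_n$, where $L_n\uparrow\mathbb L$ and $\mu_e(L_n)<\infty$. This is a product of swaps. The additional error $\sum_\gamma\int_{\mathbb L\setminus L_n}|\xi_{g\gamma}-\xi_\gamma|^2dm$ tends to zero. Thus $D_{\tau_n}\to D_g$ in $L^1$.

Also $\tau_n\omega$ and $g\omega$ eventually agree on each set $L_j\times\Lambda$ with $\Lambda$ finite. Hence $\tau_n\to g$ weakly. ∎

## 4. Sharp weak mixing and the flows of Poisson suspensions

In this section the action is conservative and a system of reservoirs is fixed.

### The predual of $\mathcal A$

Let $\mathbb M$ be the additive semigroup of finite counting measures on $\mathbb L$. Finite signed measures on $\mathbb M\times\mathbb R$ form a commutative Banach algebra under convolution, with the total variation norm. Measures on $\mathbb R$ are regarded as measures on $\{0\}\times\mathbb R$.

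A *box* is a set $L\times\Lambda$ with $\mu_e(L)<\infty$ and $\Lambda$ finite and nonempty. If $U$ is a box or a difference of boxes, define:

- $M_U\in\mathbb M$, the collection of labels of the particles in $U$;
- $S_U$, the sum of $u_\gamma(x)$ over the particles $(x,\gamma)$ in $U$;
- $[U]$, the law of $(M_U,S_U)$.

By independence, $[U\sqcup U']=[U]*[U']$. For a box $U$, let $E(U)$ be the space of measures absolutely continuous with respect to $\mathrm{law}(M_U)\otimes\mathrm{Leb}$.

Let $X_1\subset X_2\subset\cdots$ be boxes exhausting $X$. A function is invariant under the extended swaps inside $X_n$ exactly when it depends only on $M_{X_n}$, $t+S_{X_n}$ and the configuration outside $X_n$. In case (P), this follows by using a countable algebra of label sets that separates points.

Conditional expectation and martingale convergence identify $\mathcal A$ with the bounded harmonic sequences of the Markov chain $(M_{X_n},t+S_{X_n})$. Equivalently,
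$$\mathcal A_*=\varinjlim\,(E(X_n),j_n),\qquad j_n\varphi:=\varphi*[X_{n+1}\setminus X_n].\tag{4-1}$$

We need three more pieces of notation.

- For a finite measure $\alpha$ on $\mathbb L$, let $\widehat\alpha$ be its image under $x\mapsto(\delta_x,u_e(x))$.
- For a function $v$ on $\mathbb L$, let $K_v$ be the push-forward under $(M,s)\mapsto s-\int v\,dM$. It respects convolution.
- In case (B), for a probability density $\nu$, let $\langle\nu\rangle$ be the image of $\nu m$ under $x\mapsto(\delta_x,\log\nu(x))$. In case (P), let $\langle\nu\rangle$ be the unit of the algebra.

The space $E(L\times\Lambda)$ is the closed span of the measures
$$\psi*\widehat\alpha_1*\cdots*\widehat\alpha_q,\qquad 0\le\alpha_i\le\mu_e|_L,\tag{4-2}$$
where $\psi$ is a bounded, compactly supported probability density on $\mathbb R$. Here $q=\#\Lambda$ in case (B), and $q\ge0$ is arbitrary in case (P). To see this, subtract $\int u_e\,dM$ from the real coordinate and use the density of product functions.

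### Hiding a particle

Reservoirs can absorb a particle, as in zero-one laws for exchangeable events [AlPi]. The next lemma shows that this remains true when the real coordinate is recorded.

**Lemma 4.1.** *Fix $L$ and $\psi$ as above. There are $C<\infty$ and $\delta_n\to0$ such that, whenever $0\le\alpha\le\mu_e|_{L\cap C_n}$,*
$$\big\|\psi*\big(\widehat\alpha-(K_{\log\nu_n}\widehat\alpha)*\langle\nu_n\rangle\big)*[L\times R_n]\big\|\le Cn^{-2}+\delta_n\|\alpha\|.$$

*Proof.* Write $N=\#R_n$ and $\nu=\nu_n$. Replace $f_r$ by $\nu$ at every site $r\in R_n$. By (R1), this changes the law of the configuration in $L\times R_n$ by $o(1)$ in total variation.

The logarithm of the likelihood ratio is $S_{L\times R_n}-\int\log\nu\,dM_{L\times R_n}-c_n$, for a constant $c_n$ that vanishes in case (B). It tends to zero in probability. Let $\Pi$ be the law of $(M,\int\log\nu\,dM+c_n)$, where $M=M_{L\times R_n}$, in the modified model. By continuity of translation in $L^1(\mathbb R)$,
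$$\|\psi*([L\times R_n]-\Pi)\|\to0.$$
So it suffices to prove the bound $Cn^{-2}$ with $\Pi$ in place of $[L\times R_n]$.

Subtract $\int\log\nu\,dM+c_n$ from the real coordinate. Put
$$w:=u_e-\log\nu,\qquad h(x,s):=\frac{d\alpha}{d(\nu m)}(x)\,\psi(s-w(x)),\qquad k(s):=\int h(x,s)\nu(x)\,dm(x).$$

In case (B), take as reference measure $N+1$ independent labels of law $\nu m$, together with Lebesgue measure in $s$. The two measures to be compared have densities
$$\frac1{N+1}\int h(x,s)\,dM(x)\qquad\text{and}\qquad k(s).$$
In case (P), use instead the Poisson process of intensity $N\nu m|_L$. By the Mecke formula, the densities are $\frac1N\int h(x,s)\,dM(x)$ and $k(s)$.

In both cases, for fixed $s$, the first density has mean $k(s)$ and variance at most $N^{-1}\int h^2\nu\,dm$.

Since $d\alpha/d(\nu m)\le e^w$, we have $h\le Ce^s$. Since $w\le\log(N/n^4)$ on $C_n$, the function $h$ vanishes for $s>s_*:=\log(N/n^4)+C$. By Cauchy–Schwarz, the norm of the difference is at most
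$$\int_{-\infty}^{s_*}\sqrt{Ce^sk(s)/N}\,ds\le\sqrt{Ce^{s_*}\|\alpha\|/N}=O(n^{-2}).\qquad∎$$

*Proof of Theorems 0.1(1) and 0.2(1).* We first show that the swaps act ergodically on $\Omega$. For this we project all measures to $\mathbb M$, forgetting the real coordinate.

Fix a box $X_i=L\times\Lambda$. Let $\alpha,\alpha'$ be probabilities bounded by a multiple of $\mu_e|_L$. Using (R2), partition $L\times L$ according to the least $n\ge p$ with $(x,x')\in C_n\times C_n$. The marginals of the corresponding pieces of $\alpha\otimes\alpha'$ give decompositions
$$\alpha=\sum_{n\ge p}\alpha_n,\qquad\alpha'=\sum_{n\ge p}\alpha'_n,$$
where $\alpha_n$ and $\alpha_n'$ have equal mass and are concentrated on $C_n$.

Apply Lemma 4.1 to each piece, sum over $n$, and let $p\to\infty$. We obtain, on $\mathbb M$,
$$\lim_{l\to\infty}\|(\widehat\alpha-\widehat\alpha')*[X_l\setminus X_i]\|=0.$$
In case (P), the same holds with the unit in place of $\widehat\alpha'$.

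Let $F\in L^\infty(\Omega)$ be invariant under swaps. Its conditional expectation on the configuration in $X_i$ is a function of $M_{X_i}$. Changing one factor at a time, we see that this function has the same integral against all normalized products in (4-2). So it is constant. As $i$ is arbitrary, $F$ is constant.

Now let $\Gamma$ act ergodically on $Y$, with $\Omega\times Y$ conservative. By Proposition 3.1, an invariant function on $\Omega\times Y$ is invariant under swaps. Hence it depends only on $y$, and so it is constant. The case where $Y$ is a point gives ergodicity. ∎

### The random walk

For an index $p$ of the system of reservoirs, put $v^p(x):=\log\nu_n(x)$, where $n\ge p$ is the least index with $x\in C_n$.

**Proposition 4.2.** *In case (B), assume that $\xi_\gamma$ converges in $L^2(m)$ as $\gamma\to\infty$. In case (P), make no further assumption. Then there are exhausting boxes $X_n=L_n\times\Lambda_n$, indices $p_n$ and sites $r_n$ such that the associated flow is the tail boundary flow of*
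$$\sigma_n:=K_{v_{n+1}}\big(\langle f_{r_n}\rangle^{*\#\Lambda_n}*[X_{n+1}\setminus X_n]\big),\qquad v_n:=v^{p_n}.\tag{4-3}$$
*The choices are made in the order $X_1,(p_1,r_1),X_2,(p_2,r_2),\dots$, with the boxes taken from any prescribed exhausting sequence. At each step, every sufficiently large choice is admissible.*

*Proof.* Let $(U_l)$ be the prescribed sequence and let $U=L\times\Lambda$ be one of its terms. For $\varphi\in E(U)$ we claim that
$$\lim_{p,r\to\infty}\ \lim_{l\to\infty}\big\|\big(\varphi-(K_{v^p}\varphi)*\langle f_r\rangle^{*\#\Lambda}\big)*[U_l\setminus U]\big\|=0.\tag{4-4}$$

It is enough to check this on the measures (4-2), replacing one factor $\widehat\alpha$ at a time. Split $\alpha$ according to the least $n\ge p$ with $x\in C_n$, and apply Lemma 4.1. The total error is $O(1/p)+\|\alpha\|\sup_{n\ge p}\delta_n$.

In case (B) we must also replace $\langle\nu_n\rangle$ by $\langle f_r\rangle$. By (R1) and the assumed convergence, $\|\sqrt{\nu_n}-\xi_r\|\to0$ as $n,r\to\infty$. As in the proof of Lemma 4.1, this gives $\|\psi*(\langle\nu_n\rangle-\langle f_r\rangle)\|\to0$. So (4-4) holds.

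We finish by approximate intertwining, in the manner of Elliott. Define
$$a_n:=K_{v_n}:E(X_n)\to L^1(\mathbb R),$$
$$b_n:L^1(\mathbb R)\to E(X_{n+1}),\qquad b_n\psi:=\psi*\langle f_{r_n}\rangle^{*\#\Lambda_n}*[X_{n+1}\setminus X_n].$$
These maps are positive, preserve mass and commute with translations. Moreover, $a_{n+1}b_n$ is convolution with $\sigma_n$.

By (4-4), we can make $\|(j_n-b_na_n)\varphi\|\le2^{-n}$ for all $\varphi$ in any given finite subset of $E(X_n)$. We take this subset to contain:

- the images of the first $n$ terms of a fixed dense sequence in each $E(X_i)$, $i\le n$;
- the elements $b_{n-1}(\sigma_{n-2}*\cdots*\sigma_i*\psi)$, where $i<n$ and $\psi$ is among the first $n$ terms of a fixed dense sequence in $L^1(\mathbb R)$.

Since the errors are summable, $(a_n)$ and $(b_n)$ induce maps between the two inductive limits. The same estimates show that these maps are mutually inverse.

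By (4-1), their adjoints are mutually inverse positive unital maps between $\mathcal A$ and the tail boundary algebra. They are therefore isomorphisms of algebras, and they intertwine the flows. Now apply Proposition 3.2. ∎

*Proof of Theorem 0.1(2).* Consider an ergodic suspension. If it is not conservative, its flow is transitive, hence Poisson. Otherwise apply Proposition 4.2. In case (P), $\sigma_n$ is the law of the sum of $u_\gamma(x)-v_{n+1}(x)$ over a Poisson process on the finite measure set $X_{n+1}\setminus X_n$. This law is compound Poisson.

For the converse we use Følner sets, as in [DaKo] and [BeVa2]. Let a Poisson flow be given by $(\ell_n)$. By Fact 1.1 we may assume that each $\ell_n$ has compact support. Adding $\delta_0$, we may assume that $\ell_n\ne0$.

Let $\mathbb L$ be the disjoint union of the spaces $(\mathbb R\times\mathbb T,\ell_n\otimes\mathrm{Haar})$. On the $n$-th copy, with real coordinate $b$, put
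$$\nu:=\frac{e^{-b}}{\#F_n},\qquad f_\gamma:=\begin{cases}1/\#F_n,&\gamma\in F_n,\\ \nu,&\gamma\notin F_n.\end{cases}$$
The Følner sets $F_n$ are chosen inductively. Using right translates, we arrange that they all miss some infinite set. If they are sufficiently invariant, then for every $g$,
$$\sum_n\frac{\#(gF_n\triangle F_n)}{\#F_n}\int|1-e^{-b}|\,d\ell_n(b)<\infty,$$
so the base action lies in $\mathrm{Aut}_1$.

Write $D_g=\prod_iD_g^{(i)}$ according to the copies. The first $n$ copies carry an equivalent invariant probability. So there is a finite $G_n\subset\Gamma$ with
$$P\Big(\sum_{g\in G_n}\prod_{i\le n}D_g^{(i)}>n\Big)>1-\frac1n.$$
Take $F_i$ so invariant that, with probability at least $1-2^{-i}$, we have $|\log D_g^{(i)}|\le2^{-i}$ for all $g\in G_1\cup\dots\cup G_{i-1}$. Then $\sum_gD_g=\infty$ a.e. The suspension is conservative, hence sharply weak mixing.

Finally, use reservoirs with $\nu_n=\nu$. Use the boxes formed by the first $n$ copies and finite sets containing $F_1\cup\dots\cup F_n$. On the $n$-th copy, $u_\gamma-\log\nu=b\,1_{F_n}(\gamma)$. So the laws (4-3) are convolutions of consecutive terms of the given sequence. ∎

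## 5. Bernoulli actions of groups that are not locally finite

We now work in case (B). The steps (4-3) need not be infinitely divisible, so we have to replace them by compound Poisson steps. The error is controlled by the quantity
$$\mathrm{Env}(H):=\int_{\{\sup_Hf_\gamma>2\inf_Hf_\gamma\}}\ \sup_{\gamma\in H}f_\gamma\ dm,\qquad H\subset\Gamma.$$

**Proposition 5.1.** *Suppose that $\Gamma$ is not locally finite, the action is conservative, and its flow has no nonzero period. Then $\xi_\gamma$ converges in $L^2(m)$ as $\gamma\to\infty$. Moreover, $\mathrm{Env}(\Gamma\setminus\Lambda)\to0$ as the finite set $\Lambda$ increases to $\Gamma$.*

*Proof.* Define the *energy* of a graph with vertices in $\Gamma$ as the sum of $\|\xi_\gamma-\xi_{\gamma'}\|^2$ over its edges. Diameters below refer to the distance $\|\xi_\gamma-\xi_{\gamma'}\|$.

*Step 1.* Given a finite $\Lambda$ and $\eta>0$, every finite set of sufficiently remote sites lies in a finite connected graph that avoids $\Lambda$ and has energy less than $\eta$.

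Take a finite symmetric set $S$ generating an infinite subgroup. The graph with edges $\{\gamma,s\gamma\}$, $s\in S$, is locally finite, has finite energy, and has only infinite components. Enlarge $\Lambda$ so that the energy outside it is less than $\eta/2$.

Removing $\Lambda$ creates only finitely many finite components. Every other site starts an injective ray $(\gamma_i)$ avoiding $\Lambda$, and $Q(\gamma_i)=O(i^2)$. By Lemma 2.4, any two such rays can be joined by a new edge of arbitrarily small energy. This proves the assertion.

*Step 2.* Let $H_n$ be finite connected graphs that eventually avoid every finite set, have diameter at most $1/10$, and have energies tending to zero. Then $\mathrm{Env}(H_n)\to0$.

Put $f^*:=\max_{H_n}f_\gamma$. For each label $x$ with $f^*(x)>2\min_{H_n}f_\gamma(x)$, choose measurably a maximizing site $\gamma(x)$ and a path from it to a minimizing site. Let $\gamma'(x)$ be the first site on the path where the density is less than $f^*(x)/2$.

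If the density there is less than $f^*(x)/4$, then the last edge contributes at least $f^*(x)/25$ to the energy density. Such labels contribute $o(1)$ to $\mathrm{Env}(H_n)$. On the set $B$ of the remaining labels,
$$\log2<u_{\gamma(x)}(x)-u_{\gamma'(x)}(x)\le\log4.$$

Suppose that $\int_Bf^*dm\ge\delta>0$ along a subsequence. Choose $\chi\in(0,1]$ with $\chi\int_Bf^*dm=\delta$.

For a configuration $a$ on $H_n$, call a site $\gamma$ *active* if its label $x$ lies in $B$, $\gamma(x)=\gamma$, and the label $x'$ at $\gamma':=\gamma'(x)$ satisfies $|u_\gamma(x')-u_{\gamma'}(x')|\le1/2$. Given $x$, the last condition fails with probability at most $(1-e^{-1/4})^{-2}/100<1/2$.

For each active site, let $a'$ result from swapping $\gamma$ and $\gamma'$. Let $c$ be the logarithmic Radon–Nikodym derivative of this swap at $a$. Give $(a,a',c)$ the weight $\chi$, sum over the active sites, and integrate over $a$. We obtain a measure $\pi_n$ of mass at least $\delta/2$, on which $1/6\le|c|\le2$.

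The densities of its two marginals are bounded by
$$\chi\sum_\gamma1_{\{a_\gamma\in B,\ \gamma(a_\gamma)=\gamma\}}\qquad\text{and}\qquad e^2\chi\sum_{\gamma'}1_{\{a'_{\gamma'}\in B,\ \gamma'(a'_{\gamma'})=\gamma'\}}.$$
Apart from the factor $e^2$, each is a sum of independent $[0,1]$-valued variables with total mean at most $\delta$. So both are bounded in $L^2$. Lemma 1.2 and Proposition 3.2 give a nonzero period, a contradiction.

*Step 3.* Suppose that $(\xi_\gamma)$ is not Cauchy at infinity. Fix a sufficiently small $\delta\in(0,1/40)$. By Step 1, there are paths $H_n$ going to infinity, with energies tending to zero, whose endpoints are more than $\delta$ apart.

Stop each path when its distance from the initial site $\gamma$ first exceeds $\delta$, and call the last site $\gamma'$. For large $n$ the diameter is at most $4\delta$, so Step 2 applies. Hence $h:=u_\gamma-u_{\gamma'}$ satisfies $|h|\le\log2$ outside a set of $(\mu_\gamma+\mu_{\gamma'})$-measure $o(1)$.

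Apply Lemma 1.2 to the swap of $\gamma$ and $\gamma'$, restricted to labels with $|h|\le\log2$. It shows that $h(x)-h(x')\to0$ in probability, for independent labels $x$ and $x'$ of laws $\mu_\gamma$ and $\mu_{\gamma'}$. So $h$ is asymptotically equal to one constant under both measures. Since both are probabilities, this constant tends to zero. Thus $\|\xi_\gamma-\xi_{\gamma'}\|\to0$, a contradiction.

Therefore $(\xi_\gamma)$ converges, and all sufficiently remote graphs have diameter at most $1/10$. Steps 1 and 2 and monotone convergence now give the second assertion. ∎

### Poisson approximation

The next estimate is a weak form of known bounds for multivariate Poisson approximation [Ro]. We give a short proof by the Charlier–Parseval method (see [ZaHw]).

**Lemma 5.2.** *Consider finitely many independent trials. Trial $i$ has type $j$ with probability $p_i(j)$, for $j$ in a countable set, and type $0$ otherwise. Let $N_j$ be the number of trials of type $j\neq0$. Put*
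$$\lambda_j:=\sum_ip_i(j),\qquad\vartheta:=\sum_{j\ne0}\max_ip_i(j).$$
*If $\vartheta<1$, the law of $N=(N_j)$ is within $\sqrt{\vartheta/(1-\vartheta)}$, in total variation norm, of the product $\pi$ of the Poisson laws with means $\lambda_j$.*

*Proof.* We may assume that there are finitely many types and that all $\lambda_j>0$. Let $\zeta_j$ be independent centered circular complex Gaussians with $\mathbb E|\zeta_j|^2=1/\lambda_j$. Put $Z_i:=\sum_jp_i(j)\zeta_j$.

The functions $e_z(N):=\prod_j(1+z_j)^{N_j}e^{-\lambda_jz_j}$ are total in $L^2(\pi)$. Their inner products are $\exp\sum_j\lambda_jz_j\bar z_j'$. Hence Parseval's identity gives
$$\Big\|\frac{d\,\mathrm{law}(N)}{d\pi}\Big\|_2^2=\mathbb E\prod_i|(1+Z_i)e^{-Z_i}|^2\le\mathbb E\exp\sum_i|Z_i|^2.$$
The covariance matrix $\Sigma$ of $(Z_i)$ has trace $\sum_{i,j}p_i(j)^2/\lambda_j\le\vartheta$. The last expectation therefore equals $\det(I-\Sigma)^{-1}\le(1-\vartheta)^{-1}$. Now apply Cauchy–Schwarz. ∎

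**Proposition 5.3.** *Let $(w_i)$ be independent real random variables, indexed by a disjoint union of finite sets $I_n$. Suppose that*
$$\sum_{j\in\mathbb Z}\max_{i\in I_n}\mathbb P\big(|w_i|>2,\ w_i\in[j,j+1)\big)=O(2^{-n}).$$
*Then the tail boundary flow of the sums $\sum_{i\in I_n}w_i$ is a Poisson flow.*

*Proof.* We may assume that there is no nonzero period, and we discard finitely many blocks when necessary.

Give $i\in I_n$ the type $0$ if $|w_i|\le2$, and the type $(n,\lfloor w_i\rfloor)$ otherwise. Keeping these types, subtract constants so that $\mathbb E[w_i;\text{type }0]=0$. Now $|w_i|\le4$ on type $0$. On any other type $j$, the variable $w_i$ lies in an interval of length $5$ that depends only on $j$.

Let $I$ be a finite set of indices. With the notation of Lemma 5.2 for the trials in $I$, put
$$b_j:=\frac1{\lambda_j}\sum_{i\in I}\mathbb E[w_i;\text{type }j],\qquad z_i:=\begin{cases}w_i&\text{on type }0,\\ w_i-b_j&\text{on type }j\neq0.\end{cases}$$
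Let $Z:=\sum_{i\in I}z_i$ and $V(I):=\sum_{i\in I}\mathbb Ez_i^2$. Then $|z_i|\le5$, $\mathbb EZ=0$, $\mathbb EZ^2\le V(I)$, and
$$\sum_{i\in I}w_i=Z+\sum_jb_jN_j.\tag{5-1}$$

We claim that $\sum_nV(I_n)<\infty$. The function $V$ is additive over the blocks. Since the $b_j$ minimize the sum of squares, adding one index increases $V$ by at most $25$. If the claim fails, there is therefore a sequence of finite sets $I$, going to infinity, with $1\le V(I)\le26$. Along it, $\vartheta\to0$.

Resample $(w_i)_{i\in I}$ conditionally on $N$. By (5-1), the sum changes by $Z'-Z$, which is bounded in $L^2$. By Lemma 1.2, $Z'-Z\to0$ in probability. Thus, with $\phi(N)$ a conditional median of $Z$,
$$Z-\phi(N)\to0\quad\text{in probability}.\tag{5-2}$$

Put $y_i:=z_i-a_i1_{\{\text{type }0\}}$, with $a_i$ chosen so that $\mathbb Ey_i=0$. For remote $i$,
$$|y_i|\le5,\qquad\mathbb Ey_i^2\le3\,\mathbb Ez_i^2,\qquad\mathbb Ey_iz_i=\mathbb Ez_i^2.$$
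Let $\widehat{\mathbb P}$ be the product measure with density $\prod_{i\in I}(1+y_i/10)$. These densities are bounded in $L^2$, so (5-2) also holds under $\widehat{\mathbb P}$.

This change of measure leaves every $\lambda_j$ unchanged and multiplies $\vartheta$ by at most $3/2$. By Lemma 5.2, the two laws of $N$ are asymptotically equal in total variation. By (5-2), the two laws of $Z$ have the same weak limit points along any subsequence. Their second moments are bounded, so $\widehat{\mathbb E}Z-\mathbb EZ\to0$.

However, $\widehat{\mathbb E}Z-\mathbb EZ=V(I)/10\ge1/10$. This contradiction proves the claim.

Now use (5-1) for each block $I_n$. The terms $Z$ form an a.s. convergent series. By Lemma 5.2 and the Borel–Cantelli lemma, the count vectors can be coupled with Poisson vectors so that they agree for all but finitely many $n$. Fact 1.1 completes the proof. ∎

*Proof of Theorem 0.2(2).* The suspensions in Theorem 0.1 are Bernoulli actions, so every Poisson flow occurs.

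Conversely, take an ergodic Bernoulli action. We may assume that it is conservative and that its flow has no nonzero period. By Proposition 5.1, we can apply Proposition 4.2. We make the choices so that $r_n\notin\Lambda_n$ and $\mathrm{Env}(\Gamma\setminus\Lambda_n)\le2^{-n}$.

Note that $v^p=\log\nu_p$ on $C_p$, and that $\int_{\mathbb L\setminus C_p}\nu_p\,dm\le1/p$. So (R1) gives $\mu_r(|u_r-v^p|>1)\to0$ for $r\in R_p$, as $p\to\infty$. Taking $p_{n+1}$ large, we may thus assume that some $r\notin\Lambda_n$ satisfies
$$\mu_r(|u_r-v|>1)\le2^{-n},\qquad v:=v_{n+1}.$$

The law (4-3) is that of a finite sum of independent variables $(u_\gamma-v)(x)$, where $x$ has law $\mu_\gamma$ and $\gamma\notin\Lambda_n$. Some sites may be repeated. Put
$$f^*:=\sup_{\gamma\notin\Lambda_n}f_\gamma,\qquad\Theta:=\{|u_\gamma-v|>2\text{ for some }\gamma\notin\Lambda_n\}.$$
A label in $\Theta$ either contributes to $\mathrm{Env}(\Gamma\setminus\Lambda_n)$, or satisfies $f^*\le2f_r$ and $|u_r-v|>1$. Hence $\int_\Theta f^*dm\le3\cdot2^{-n}$. It follows that
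$$\sum_{j\in\mathbb Z}\sup_{\gamma\notin\Lambda_n}\mu_\gamma\big(\Theta\cap\{j\le u_\gamma-v<j+1\}\big)\le\int_\Theta\ \sum_{j:\,e^{v+j}\le f^*}e^{v+j+1}\,dm\le5\int_\Theta f^*dm=O(2^{-n}).$$
Proposition 5.3 applies. ∎

## 6. Flows that are not Poisson

The three examples in Theorem 0.3 violate the same necessary condition.

**Lemma 6.1.** *For a non-transitive Poisson flow there are probabilities $\rho_k$ on $\{s:|s|\ge1\}$ such that $\|\rho_k*\varphi-\varphi\|\to0$ for every finite absolutely continuous measure $\varphi$ on the flow space.*

*Proof.* We first show that $\sum_n\ell_n(|s|\ge1)=\infty$. Otherwise Fact 1.1 allows us to delete these jumps.

If then $\sum_n\int s^2d\ell_n<\infty$, the centered steps form a convergent series, and the flow is the translation flow.

If that sum is infinite, split the steps into smaller compound Poisson steps. Form remote groups of total variance between $1$ and $2$. Their fourth central moments are bounded. Resampling such a group independently and using Lemma 1.2, we obtain a nonzero period. In both cases the flow is transitive, contrary to assumption.

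Now choose $k'>k$ so that the restriction of $\ell_k+\dots+\ell_{k'}$ to $\{|s|\ge1\}$ has mass $\lambda_k\ge k$. Let $\rho_k$ be its normalization. The convolution of the steps from $k$ to $k'$ has as a factor the compound Poisson law $\tau_k$ with Lévy measure $\lambda_k\rho_k$.

The norm $\|\rho_k*\tau_k-\tau_k\|$ is at most the distance between the Poisson law of mean $\lambda_k$ and its shift by one. This tends to zero. The conclusion follows for $\varphi$ from any finite stage of the inductive limit, and then for all $\varphi$ by density. ∎

Given positive integers $k_l$, put
$$b_1:=1,\qquad b_{l+1}:=(2k_l+1)b_l.\tag{6-1}$$
Every integer has a unique finite expansion $\sum_la_lb_l$ with $|a_l|\le k_l$.

**Lemma 6.2.** *Let $c$ be a real cocycle of an ergodic countable nonsingular equivalence relation on $(\Omega,P)$. Let $E$ have positive measure, and let $d_l:E\to\{0,\dots,k_l\}$ be measurable. Suppose that:*

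1. *the law of $(d_l)_l$ is non-atomic, and $\sup_lP(d_l>0\,|\,E)<1$;*
2. *for equivalent $\omega,\omega'\in E$, the differences $a_l:=d_l(\omega')-d_l(\omega)$ vanish for large $l$ and satisfy $\sum_la_l=0$ and $c(\omega,\omega')=\sum_la_lb_l$.*

*Then the translation flow on the invariant functions of the relation $(\omega,t)\sim(\omega',t-c(\omega,\omega'))$ is not a Poisson flow.*

*Proof.* Let $G:=\varprojlim\mathbb Z/b_l\mathbb Z$. Form the quotient of $\mathbb R\times G$ by the identifications $(t+a,x)\sim(t,x+a)$, $a\in\mathbb Z$. The map $(\omega,t)\mapsto(t,\sum_ld_l(\omega)b_l)$ from $E\times\mathbb R$ to this quotient is invariant, so it defines a factor of the flow. By (1), every orbit of this factor is null. Hence the flow is not transitive.

Let $K$ be the saturation of $E\times[0,1)$, regarded as a subset of the flow space. Let $\varphi$ be the image there of $P(\cdot\,|\,E)\otimes\mathrm{Leb}|_{[0,1)}$. Then $\varphi(K)=1$.

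Take $|s|\ge1$ and $t\in[0,1)$, and expand the nonzero integer $\lfloor t+s\rfloor$ as $\sum_la_lb_l$. Suppose that $\omega\in E$ and $(\omega,t+s)\in K$. By (2) and uniqueness of the expansion, $\sum_la_l=0$ and $d_l(\omega)+a_l\ge0$ for all $l$.

So some $a_l$ is negative, and $d_l(\omega)>0$ at the first such index. This index depends only on $t+s$. Therefore, for every probability $\rho$ on $\{|s|\ge1\}$,
$$(\rho*\varphi)(K)\le\sup_lP(d_l>0\,|\,E)<1.$$
Lemma 6.1 shows that the flow is not Poisson. ∎

*Proof of Theorem 0.3(3).* Divide $\mathbb N$ into consecutive blocks $I_n$ of length $2\kappa_n$. Put $k_l:=\kappa_n$ for $l\in I_n$, and define $b_l$ by (6-1). Let $\sigma_n$ be the uniform law on $\{b_l:l\in I_n\}$.

Consider the walk with steps $\sigma_n^{*\kappa_n}$, and let $d_l$ be the number of times $b_l$ is drawn. Then $P(d_l>0)\le1/2$ and $\sum_{l\in I_n}d_l=\kappa_n$. Lemma 6.2, applied to the tail relation, shows that the tail boundary flow is not Poisson.

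Now take $\kappa_n=n!$. Convolution of the steps corresponds to the joint flow, that is, to the tensor product of the factors [CoWo], [BeVa2]. So, for each $p$, our flow is the joint flow of $p$ copies of the tail boundary flow of $(\sigma_n^{*n!/p})_{n\ge p}$. Hence it is infinitely divisible. ∎

*Proof of Theorem 0.3(1).* We choose inductively finite subgroups
$$K_1\subsetneq K_1'\subset K_2\subsetneq K_2'\subset\cdots$$
with union $\Gamma$. Put $\kappa_n:=\#(K_n'\setminus K_n)$, and define $I_n$ and $b_l$ as in the preceding proof.

Let $\mathbb L=\mathbb N$, with counting measure. Let $\nu$ give $I_n$ the mass $2^{-n}$, with $\nu(l)$ proportional to $e^{-b_l}$ on $I_n$. For $\gamma\in K_n'\setminus K_n$, put
$$f_\gamma(l):=\begin{cases}c_ne^{b_l}\nu(l),&l\in I_n,\\ 2^{-n-2}\kappa_n^{-1}\nu(l),&l\notin I_n,\end{cases}$$
where $c_n$ makes $f_\gamma$ a probability density. At all other sites put $f_\gamma:=\nu$.

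The model in which only the first $n$ shells $K_i'\setminus K_i$ differ from $\nu$ is equivalent to $\nu^\Gamma$, hence conservative. Its derivatives do not distinguish between labels in later blocks. We can therefore choose $K_{n+1}$ so large that, in this model,
$$P\Big(\sum_{g\in K_{n+1}}D_g>n\Big)>1-\frac1n.$$
All later shells are invariant under $K_{n+1}$ and disjoint from it. So they affect neither these $D_g$ nor their joint law. The final action is thus nonsingular and conservative. By Theorem 0.2(1), it is sharply weak mixing.

Let $E$ be the event that, for all $n$, every site of $K_n'\setminus K_n$ has its label in $I_n$. Then $P(E)\ge3/4$. Given $E$, these labels are independent and uniform on $I_n$. For $l\in I_n$, let $d_l$ count the occurrences of $l$ in $K_n'\setminus K_n$. Lemma 6.2 applies to $c(\omega,g\omega)=\log D_g(\omega)$. ∎

*Proof of Theorem 0.3(2).* Let $T$ be a measure preserving Bernoulli $\Gamma$-action on a non-atomic probability space $(X,\nu)$. For an intensity $\mu$ on $X$, write $\mu^*$ for the law of the Poisson process. Take $k_l:=l$ in (6-1).

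We choose inductively sets $H_1=X,H_2,H_3,\dots$ with $\nu(H_l)=e^{1-b_l}$. By [OrWe], each can be taken as invariant as we wish. The *level* of $x$ is the largest $l$ with $x\in H_l$. Let $\mu$ have density $\frac12e^{b_l-1}$ with respect to $\nu$ on level $l$. Define the finite measure $\mu_n$ in the same way, using only $H_1,\dots,H_n$. Every level has mass between $1/4$ and $1/2$.

We require that $\sum_lle^{b_l}\nu(T_gH_l\triangle H_l)<\infty$ for every $g$. Then $T_g\in\mathrm{Aut}_1(X,\mu)$, the function $d\mu\circ T_g/d\mu-1$ has integral zero, and only finitely many particles change level under $T_g$.

Let $d_l$ count the particles on level $l$. The formula for the derivative of a suspension [DaKoRo], [DaKo, (1-2)] gives
$$\log D_g(\omega)=\sum_l(d_l(g\omega)-d_l(\omega))\,b_l,\qquad\sum_l(d_l(g\omega)-d_l(\omega))=0.$$
Once ergodicity is established, Lemma 6.2 applies with $E:=\{d_l\le l\text{ for all }l\}$.

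To obtain ergodicity, fix functions $\Phi_j$ of finite configurations that are $L^1(\nu^*)$-dense in the unit ball of $L^\infty(\nu^*)$. Let $\varphi_{j,l}$ be $\Phi_j$ evaluated on the particles of levels at most $l$, minus its $\mu^*$-mean. These functions span a dense subspace of the mean zero functions in $L^1(\mu^*)$. For $l\le n$, define $\varphi^n_{j,l}$ in the same way for $\mu_n$ and its levels.

The measure $\mu_n^*$ is equivalent to the invariant probability $\nu^*$. Since all Cartesian powers of $T$ are ergodic, the invariant $\sigma$-algebra is generated by the total number $N$ of particles. By the mean ergodic theorem, there is a finite $G_n\subset\Gamma$ such that, for $j,l\le n$,
$$\Big\|\frac1{\#G_n}\sum_{g\in G_n}(\varphi^n_{j,l}\,\mu_n^*)\circ g\Big\|\le\|\mathbb E_{\mu_n^*}[\varphi_{j,l}^n\,|\,N]\|_1+\frac1n.$$
For fixed $j,l$, the right side tends to zero. Indeed, the levels above $l$ contribute to $N$ an independent Poisson variable of mean at least $(n-l)/4$.

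Put $H:=\bigcup_{i>n}H_i$. Choose the later sets so invariant that $\|(\mu|_H)\circ T_g-\mu|_H\|\le1/n$ for $g\in G_n$. Since $\mu_n(H)\to0$,
$$\|\varphi_{j,l}\,\mu^*-(\varphi^n_{j,l}\,\mu_n^*)*(\mu|_H)^*\|\to0,$$
where $*$ denotes superposition of configurations.

Consequently the averages over $G_n$ of the translates of $\varphi_{j,l}\,\mu^*$ tend to zero in norm. Every bounded invariant function is therefore orthogonal to all $\varphi_{j,l}$, and so it is constant. ∎
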